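\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{An Evolving Voter Model with Linearly Many Opinions\\ on Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holme and Newman considered a sparse network of $n$ agents, holding a number of opinions proportional to $n$, in which agents either copy a neighbour or move a link to a like-minded agent. They conjectured that a giant community appears through a phase transition as rewiring becomes less frequent. We prove that both phases exist, at constant mean degree, in the version of the model where each agent owns $k\geq 4$ links and a link is moved only by its owner. Opinions cross each link at rate $1$ in each direction, and each link is rewired at rate $\alpha$. If $\alpha\geq 40k$, only $O(n)$ opinion changes occur on average and the communities stay small. If $\alpha\leq c_0k$, where $c_0>0$ is an absolute constant, then from any initial assignment of $q$ opinions the expected fraction of agents who end outside the largest community is $O((q/n)^{1/10})$. In particular, for a large constant $\gamma$, a community of linear size grows out of $n/\gamma$ opinions.
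\end{abstract}

\section{Introduction}
\label{s:intro}

People who are linked in a social network tend to agree, both because they influence one another and because they choose contacts who share their views. Holme and Newman \cite{HN06} proposed a simple model of the competition between these two effects. They start from a random graph with $n$ vertices and constant mean degree, and give each vertex one of $n/\gamma$ opinions at random, where $\gamma$ is a constant. At each step a vertex either, with probability $\phi$, moves one of its edges to a random vertex of its own opinion, or else adopts the opinion of a neighbour. In the end no edge joins two different opinions. On the basis of simulations they conjectured a transition in $\phi$ between the following phases.

\begin{enumerate}
\item[(1)] Fragmented phase: when rewiring is frequent, the population ends in many small communities.
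\item[(2)] Giant phase: when rewiring is less frequent, one opinion ends with a positive fraction of the population, although a typical opinion starts with only $\gamma$ followers.
\end{enumerate}

Much of the later work concerns two opinions. Vazquez, Egu\'iluz and San Miguel \cite{VES08} and Durrett et al.\ \cite{Durrett12} studied that case by simulation and by closure approximations. Basu and Sly \cite{BS17} proved a phase transition for the two-opinion models of \cite{Durrett12} on the dense graph $G(n,1/2)$. They asked what happens on sparse graphs, and whether one opinion takes over almost the whole network when edges are rewired to like-minded vertices. Basak, Durrett and Zhang \cite{BDZ15} extended the results of \cite{BS17} on rapid disconnection to mean degree $n^a$. There are also rigorous results for a model in which disagreeing edges are deleted \cite{EHS25}, for dense graph limits \cite{AHR25,BBHM24}, and for sparse graphs that are rewired independently of the opinions \cite{ABHHQ25}. We know of no published proof of a giant phase in the regime considered by Holme and Newman, where the mean degree is bounded and the number of opinions is of order $n$.

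We give such a proof for a version of their model. As in \cite{HN06}, any edge may be rewired, and its new endpoint is uniform among the holders of an opinion. There are two changes in the dynamics. First, a voter step is made by choosing an edge, as in \cite{Durrett12,BS17}, rather than a vertex. Second, each vertex \emph{owns} $k$ edges, and it is always the owner who keeps an edge when it is rewired; accordingly the initial graph is a random $k$-out graph. Rewiring by the owner was studied by Zschaler et al.\ \cite{ZBSHG12}, in a two-opinion model where influence is directed as well. Ownership prevents degrees from becoming small, and our proof needs this. The original rule, under which either endpoint may keep the edge, is not covered here.

\subsection{Main Results}

The model is defined in \S\ref{s:def}. Its parameters are the number $k$ of links owned by a vertex, the number $q$ of opinions and the rewiring rate $\alpha$. The mean degree is $2k$, and the probability that an update is a rewiring is $\phi=\alpha/(\alpha+2)$. Let $A_i(t)$ be the set of vertices with opinion $i$ at time $t$, and let $\tau$ be the first time at which no link joins different opinions. We call the sets $A_i(\tau)$ \emph{communities}. Let $L$ be the size of the largest community and $J$ the total number of opinion changes.

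\begin{maintheorem}
\label{t:main}
Let $k\geq 4$ and $1\leq q\leq n$, and put $c_0=10^{-10}$. The following hold for every initial assignment of $q$ opinions, even one that depends on the initial graph.
\begin{enumerate}
\item[(i)] If $\alpha\geq 40k$, then
\[
\E J\leq \frac{4kn}{\alpha}\qquad\text{and}\qquad \E\sum_{i=1}^q\bigl(|A_i(\tau)|-|A_i(0)|\bigr)^2\leq \frac{8kn}{\alpha}.
\]
\item[(ii)] If $0<\alpha\leq c_0k$, there is a constant $C=C(k,\alpha)$ such that
\[
\E\Bigl[1-\frac Ln\Bigr]\leq C\Bigl(\frac qn\Bigr)^{1/10}.
\]
\end{enumerate}
\end{maintheorem}

We have not tried to optimise the constants. For the initial opinions used by Holme and Newman, Theorem \ref{t:main} gives the two conjectured phases.

\begin{maintheorem}
\label{t:hn}
Let $k\geq 4$ and $\gamma\geq 1$, and let the initial opinions be independent and uniform among $q=\lceil n/\gamma\rceil$ values.
\begin{enumerate}
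\item[(i)] If $\alpha\geq 40k$, the community of a uniformly chosen vertex has expected size at most $\gamma+2$. In particular $\E L\leq\sqrt{(\gamma+2)n}$.
\item[(ii)] If $0<\alpha\leq c_0k$ and $\varepsilon>0$, there is $\gamma_0=\gamma_0(k,\alpha,\varepsilon)$ such that, for every $\gamma\geq\gamma_0$ and all large $n$,
\[
\P\bigl(L\geq(1-\varepsilon)n\bigr)\geq 1-\varepsilon\qquad\text{and}\qquad \frac{n^2}4\leq \E J\leq \frac{n^2}2 .
\]
\end{enumerate}
\end{maintheorem}

Theorem \ref{t:main}(ii) also shows that $L/n\to1$ in probability whenever $q=o(n)$. With two opinions the final minority has expected size $O(n^{9/10})$. For the present model this is the takeover that was predicted for rewire-to-same dynamics in \cite{Durrett12} and left open in \cite{BS17}.

\subsection{Formal Model Definitions}
\label{s:def}

Let $V=\{1,\dots,n\}$. There are $kn$ labelled \emph{links}. Each link has a fixed \emph{owner} and a variable \emph{head} in $V$, and each vertex owns exactly $k$ links. Joining owners to heads gives an undirected multigraph, in which loops and multiple edges are allowed, as in \cite{HN06}. Distances and cycles refer to this multigraph. The degree $D_x$ of $x$ counts loops twice, so $D_x-k$ is the number of links with head $x$.

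Each vertex $x$ has an opinion $\sigma_x\in\{1,\dots,q\}$. The sets $A_i=\{x:\sigma_x=i\}$ are the \emph{classes}, and $C_x$ is the class containing $x$. A link is \emph{disagreeing} if its endpoints are in different classes.

\medskip
{\bf Initial condition:} The heads are independent and uniform in $V$. The opinions are arbitrary.

\medskip
{\bf Voter moves:} For each link and each of the two orderings $(x,y)$ of its endpoints, $x$ adopts the opinion of $y$ at rate $1$.

\medskip
{\bf Rewiring moves:} For each link, with owner $x$ say, the head is replaced at rate $\alpha$ by a uniform element of $C_x$.

\medskip
Note that every vertex is chosen as a new head at total rate exactly $\alpha k$. Call a class \emph{active} if it contains an endpoint of a disagreeing link, and call a vertex active if its class is active.

\begin{observation}
\label{o:basic}
\begin{enumerate}
\item[(a)] An inactive class is a union of connected components. It keeps its members and remains inactive forever. Also $\tau<\infty$ almost surely.
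\item[(b)] For any set $S$ of opinions, the number $n(S)$ of vertices with an opinion in $S$ jumps by $+1$ and by $-1$ at equal rates. For a single active class these rates are at least $1$.
\item[(c)] We have
\begin{equation}
\label{e:squares}
\E\sum_i\bigl(|A_i(\tau)|-|A_i(0)|\bigr)^2=\E\sum_i|A_i(\tau)|^2-\E\sum_i|A_i(0)|^2=2\,\E J.
\end{equation}
\end{enumerate}
\end{observation}

Indeed, a rewiring never creates a disagreeing link, and rewiring all links in turn removes every disagreement. Both rates in (b) equal the number of links with exactly one endpoint having an opinion in $S$. Thus the class sizes are bounded martingales, and (c) holds because each opinion change moves two of them by one.

\subsection{Outline of the proof}

For part (i) of Theorem \ref{t:main} we reveal the head of a rewired link only when it may start to matter. Each opinion change then reveals $O(k)$ links on average, and each revealed link causes at most $2/\alpha$ opinion changes on average.

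Part (ii) is the main task. The process has to stay connected on a large scale for a very long time, while small classes keep breaking off and freezing. Such losses are permanent, so an estimate that allows even a tiny fixed fraction of the vertices to be lost per unit time is of no use.

To each set $S$ of opinions we attach an energy $\Psi(S)$. It is the effective conductance between the holders of these opinions and the other vertices, in a network made of the links and one hub for each class. We show that $\Psi(S)$ has a positive drift proportional to itself, unless changing $S$ a little halves the energy. Informally, voting carries opinions across a bottleneck, and the vertices that receive them then create new links across it. The instability of an almost disconnected network is the basis of a heuristic calculation of B\"ohme and Gross \cite{BG11}, and the control of all large cuts through drift estimates is central in \cite{BS17}. The electrical facts we use are elementary; see \cite{LP16} for background.

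We combine the cuts by taking a soft maximum over all $S$ of a multiple of the size of the cut's smaller side minus its energy. This potential can increase only through small active classes and through vertices whose neighbourhoods are far from being trees of moderate degree. These become rarer as the classes grow, and their total contribution over all time is $O(n(q/n)^{1/10})$.

\medskip
{\bf Organisation of the paper:} Part (i) of Theorem \ref{t:main} is proved in \S\ref{s:fast}. In \S\ref{s:energy} we define the potential, state the main estimate for it, and deduce part (ii) and Theorem \ref{t:hn}. The exceptional vertices are counted in \S\ref{s:bad}, and the main estimate is proved in \S\ref{s:drift}. Open questions are collected in \S\ref{s:open}.

\section{Fast fragmentation for large $\alpha$}
\label{s:fast}

We follow the process with partial information. All opinions and all rewiring times are observed, but each link is either \emph{exposed}, meaning that its head is known, or \emph{hidden}. Initially all links are exposed. When a link $e$ is rewired it becomes hidden. At that moment we let $P_e$ be the class of its owner, and we set $m_e=|P_e|$ and $j_e=0$. When a vertex $x$ moves from a class $A$ to another class $A'$, we do the following in order.
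\begin{enumerate}
\item[(a)] Expose all hidden links owned by $x$.
\item[(b)] For every other hidden link $e$ with $x\in P_e$, check whether its head is $x$. If so, expose it. If not, remove $x$ from $P_e$.
\item[(c)] For every remaining hidden link $e$ with owner in $A$ or $A'$, increase $j_e$ by one, and expose $e$ if now $j_e\geq m_e/2$.
\end{enumerate}

\begin{lemma}
\label{l:expose}
Let $J_t$ be the number of opinion changes up to time $t$. The expected number of exposures made in (a)--(c) up to time $t$ is at most $10k\,\E J_t$.
\end{lemma}

\begin{proof}
For a hidden link $e$, the set $P_e$ contains both endpoints and lies inside one class. So hidden links are never disagreeing, and the rates of opinion changes and of rewirings do not depend on the hidden heads. By induction over these events, given the observed history the hidden heads are independent, and the head of $e$ is uniform in $P_e$.

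Between events a hidden link $e$ has $j_e<m_e/2$. If its owner is in the class $A$, it follows that $|P_e|>m_e/2$ and $|A|<3m_e/2$, whence
\[
\frac1{|P_e|}<\frac2{m_e}<\frac3{|A|}.
\]
At each opinion change, (a) exposes at most $k$ links. The class $A$ owns $k|A|$ links, so (b) exposes at most $3k$ links in conditional expectation. In (c), give $e$ a charge $2/m_e$ whenever $j_e$ increases. One opinion change distributes a total charge of at most $6k$, and a link exposed in (c) has collected a charge of at least $1$ since its last rewiring. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Let $X_s$ be the number of exposed links at time $s$. Opinions change at rate at most $2X_s$, and exposed links become hidden at rate $\alpha X_s$. By Lemma \ref{l:expose},
\[
\E J_t\leq 2\int_0^t\E X_s\,ds\leq\frac2\alpha\bigl(kn+10k\,\E J_t\bigr).
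\]
Since $\E J_t<\infty$ and $\alpha\geq40k$, we get $\E J_t\leq 4kn/\alpha$. Now let $t\to\infty$ and use \eqref{e:squares}.
\end{proof}

\section{Low rewiring rate case: The potential}
\label{s:energy}

\subsection{Parameters and epochs}

From now on $k\geq4$ and $0<\alpha\leq c_0k$. The letter $C$ denotes constants that depend only on $k$ and $\alpha$ and may change from line to line.

\medskip
{\bf Parameters:} Set
\[
R=12,\qquad M=16R,\qquad \kappa=9R\alpha,\qquad \nu=\frac{\kappa}{36000M},\qquad h=\min\Bigl\{\frac{\nu}{360k},\frac1{180}\Bigr\}.
\]
Let $\ell$ be the least positive integer with $2^\ell\nu\geq2$, and let $r=2\ell+4$. The bound on $\alpha$ is used only through the inequalities
\begin{equation}
\label{e:param}
2\alpha\leq k,\qquad M\kappa\leq k,\qquad 9M\kappa^2\leq\frac{\alpha k}{16R}.
\end{equation}

{\bf Epochs:} It is convenient to start the clock at $T_0=(n/q)^2$ instead of $0$. The \emph{epochs} are the intervals $[T,2T]$ with $T\in\{T_0,2T_0,4T_0,\dots\}$, and in the epoch $[T,2T]$ we write
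\[
\Delta=(\log T)^2 .
\]
We assume that $T_0$ exceeds a large constant depending on $k$ and $\alpha$. Otherwise Theorem \ref{t:main}(ii) holds trivially after enlarging $C$.

\subsection{The energy of a set of opinions}

Fix a configuration and a set $S\subseteq\{1,\dots,q\}$. For $f\in\R^V$ and a link $e$ with owner $x$ and head $y$, write $\nabla_ef=f_x-f_y$, and let $\cE(f)=\sum_e(\nabla_ef)^2$. For a function $g$ on the opinions write $g_x=g(\sigma_x)$, and let $s_x=1_{\{\sigma_x\in S\}}$. Put
\[
\kappa_x=\kappa+\frac{M\kappa^2}{D_x},
\]
so that $\kappa\leq\kappa_x\leq2\kappa$ by \eqref{e:param}. Define
\begin{equation}
\label{e:H}
H_S(f,g)=\cE(f)+\sum_{x\in V}\kappa_x(g_x-f_x)^2+\nu\sum_{x\in V}(g_x-s_x)^2,\qquad \Psi(S)=\min_{f,g}H_S(f,g).
\end{equation}
The dependence of $\kappa_x$ on the degree will cancel an error created by vertices of high degree.

Truncating to $[0,1]$ does not increase $H_S$, so we may take the minimiser to have values in $[0,1]$. On an inactive class the minimiser has $f_x=g_x=s_x$, and for an empty class $A_i$ we choose $g(i)=1_{\{i\in S\}}$. Thus inactive classes contribute nothing, and $\Psi(S)$ depends only on which active classes belong to $S$. We shall often use the inequality
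\begin{equation}
\label{e:series}
(b-a)^2+b^2\geq a^2/2 .
\end{equation}

Let $\mu(N)=\min\{N,\,n-N,\,n/3\}$. The \emph{potential} of the configuration is
\[
\Phi=\max_{S}\bigl[h\,\mu(n(S))-\Psi(S)\bigr].
\]
Taking $S=\emptyset$ shows that $\Phi\geq0$. Write $\Phi(t)$ for its value at time $t$. Our main estimate is the following.

\begin{theorem}
\label{t:epoch}
For every epoch $[T,2T]$ we have $\E\Phi(2T)\leq\E\Phi(T)+CnT^{-1/20}$.
\end{theorem}

Theorem \ref{t:epoch} is proved in \S\ref{s:bad} and \S\ref{s:drift}. To apply it we need the initial value of the potential.

\begin{lemma}
\label{l:initial}
We have $\E\Phi(T_0)\leq C$.
\end{lemma}

\begin{proof}
Say that a link \emph{leaves} a set $U\subseteq V$ if its owner is in $U$ and its head is not. Looking at four links of each vertex, the probability that fewer than $u/10$ links leave some set of size $u$ is at most
\[
\binom nu\sum_{j\leq u/10}\binom{4u}{j}\Bigl(\frac un\Bigr)^{3.9u}\leq\Bigl[e\,(40e)^{1/10}\Bigl(\frac un\Bigr)^{2.9}\Bigr]^u\leq\Bigl[4.4\Bigl(\frac un\Bigr)^{2.9}\Bigr]^u .
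\]
The last bracket is below $0.8$ for $u\leq0.55n$, and the sum over $1\leq u\leq 0.55n$ is $O(n^{-2})$. Since $\Phi\leq hn$, it suffices to show that $\Phi=0$ when at least $|U|/10$ links leave each set $U$ with $|U|\leq0.55n$.

Fix $S$. As $\Psi(S)=\Psi(S^c)$, we may assume that $N=n(S)\leq n/2$. By \eqref{e:series}, the minimiser satisfies $\Psi(S)\geq\cE(f)+\frac\nu2\sum_x(f_x-s_x)^2$. Let $P=\{x:|f_x-s_x|>1/3\}$. If $|P|\geq N/(20k)$, then $\Psi(S)\geq\nu N/(360k)$. Otherwise the set $U=P\cup\{x:s_x=1\}$ has size between $N$ and $0.55n$. At least $N/10-k|P|\geq N/20$ of the links leaving $U$ are owned by vertices outside $P$, and each of them has $\nabla_ef\geq1/3$. Hence $\Psi(S)\geq N/180$. In both cases $\Psi(S)\geq hN\geq h\mu(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Summing over the epochs gives
\[
\sup_T\E\Phi(T)\leq C+CnT_0^{-1/20}\leq Cn(q/n)^{1/10}.
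\]
After time $\tau$ all classes are inactive, so $\Phi=h\max_S\mu(n(S))$. If $L>n/3$, taking $S$ to be the most popular opinion gives $\mu(n(S))\geq(n-L)/3$. If $L\leq n/3$, adding opinions one at a time gives a set $S$ with $n/3\leq n(S)\leq2n/3$, for which $\mu(n(S))=n/3$. Thus $\Phi(T)\geq h(n-L)/3$ for all $T\geq\tau$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hn}]
Initially $\E\sum_i|A_i|^2=n+n(n-1)/q\leq(\gamma+1)n$. In case (i), Theorem \ref{t:main}(i) and \eqref{e:squares} give $\E L^2\leq\E\sum_i|A_i(\tau)|^2\leq(\gamma+2)n$, which proves both claims. In case (ii), $q/n\leq 2/\gamma$ for large $n$, so the bound on $L$ follows from Theorem \ref{t:main}(ii) and Markov's inequality. For large $\gamma_0$ we also have $\E L\geq0.9n$. Then \eqref{e:squares} gives $0.81n^2-(\gamma+1)n\leq2\,\E J\leq n^2$.
\end{proof}

\section{Estimates for the bad vertices}
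\label{s:bad}

The estimates of this section do not rely on the network being well connected.

\subsection{Small classes}

Let $K(t)$ be the number of active classes at time $t$, and let $K_m(t)$ be the number of those with at most $m$ members.

\begin{lemma}
\label{l:classes}
For all $t\geq T_0$ and $m\geq1$,
\[
\E K(t)\leq \frac{Cn}{\sqrt t}\qquad\text{and}\qquad \E\int_t^\infty K_m(s)\,ds\leq \frac{Cm^2n}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
For $t\leq2T_0$ the first bound follows from $K(t)\leq q=n/\sqrt{T_0}$. Let $t>2T_0$ and $t'=t-T_0\geq t/2$. By Observation \ref{o:basic}, the successive sizes of a class form an initial segment of a simple random walk, and the size jumps at rate at least $2$ while the class is active. Suppose that a class of initial size $j\geq 1$ is active at time $t$. Then either it has stayed active while making fewer than $t'$ jumps, or its walk avoids $0$ for $\lfloor t'\rfloor$ steps. The first event has probability at most $\P(\mathrm{Poi}(2t')<t')\leq C/t'$, and the second at most $Cj/\sqrt{t'}$. Summing over the classes gives the first bound.

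A simple random walk started from a positive integer visits $j$ at most $2j$ times on average before it hits $0$. So a class that is active at time $t$ makes at most $2m^2$ later jumps from sizes in $[1,m]$, on average. The expected time it spends active with such a size is therefore at most $m^2$. This gives the second bound.
\end{proof}

\subsection{Degree estimate}

In the epoch $[T,2T]$, call $x$ \emph{heavy} if $D_x>\Delta$, and \emph{crowded} if the ball $B_r(x)$ of radius $r$ contains a heavy vertex. If $x$ is not crowded, then $|B_r(x)|\leq\Delta^{r+1}$.

\begin{lemma}
\label{l:degree}
At every time in $[T,2T]$ we have $\E\sum_{x\ \mathrm{crowded}}D_x\leq nT^{-3}$.
\end{lemma}

\begin{proof}
The degree of $x$ increases by one at rate at most $\alpha k$. Links with head $x$ are rewired at total rate $\alpha(D_x-k)$, and $x$ is chosen again at rate at most $\alpha k$. So the degree decreases by one at rate at least $\alpha(D_x-2k)$. Writing $\cL$ for the generator of the process,
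\[
\cL e^{D_x}\leq\alpha e^{D_x}\bigl[(e-1)k-(1-e^{-1})(D_x-2k)\bigr]\leq C-\alpha e^{D_x}.
\]
Initially $D_x-k$ is $\mathrm{Bin}(kn,1/n)$. Hence $\E e^{D_x}\leq C$ at all times.

Assign each crowded vertex to a nearest heavy vertex. A heavy vertex $v$ is assigned at most $D_v\Delta^r$ vertices other than itself, and none of them is heavy. Therefore
\[
\E\sum_{x\ \mathrm{crowded}}D_x\leq2\Delta^{r+1}\,\E\sum_{v\ \mathrm{heavy}}D_v\leq Cn\Delta^{r+1}e^{-\Delta/2}\leq nT^{-3}.\qedhere
\]
\end{proof}

\subsection{Short cycles}

Call a link \emph{closing} if it lay on a cycle of length at most $r$ immediately after its last rewiring, or initially if it has never been rewired. Loops and pairs of parallel links count as cycles. Every cycle of length at most $r$ contains a closing link, namely one that was placed last. Call a vertex \emph{tangled} if it is incident to at least three closing links. Let $Z_j(t)$ be the number of active vertices incident to at least $j$ closing links.

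\begin{lemma}
\label{l:tangled}
For every epoch, $\E\int_T^{2T}Z_3(t)\,dt\leq Cn\,T^{-1/18}(\log T)^C$.
\end{lemma}

\begin{proof}
Let $y_j(T)=\E\int_T^{2T}Z_j(t)\,dt$. We show by induction on $j\leq3$ that, for all epochs,
\begin{equation}
\label{e:yj}
y_j(T)\leq Cn\,T^{\eta_j}(\log T)^C,\qquad\text{where }\ \eta_0=1,\quad\eta_j=\tfrac23\eta_{j-1}-\tfrac16 .
\end{equation}
The exponents are $1,\frac12,\frac16,-\frac1{18}$, and the case $j=0$ is trivial.

Let $e$ be a closing link incident to $x$. Say that the pair $(x,e)$ has \emph{order} $j$ if $e$ has never been rewired, or if just before its last rewiring $x$ was active and incident to at least $j-1$ closing links. An active vertex was active at all earlier times. So every vertex counted by $Z_j(t)$ forms a pair of order $j$ with its most recently placed closing link.

A rewiring creates a closing link only if the new head was within distance $r$ of the owner. Considering $x$ as the owner and as the new head, closing links incident to $x$ are therefore created at rate at most
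\[
2\alpha k\min\bigl\{1,\ |B_r(x)|/|C_x|\bigr\}.
\]
Hence, for any $m\geq1$, pairs of order $j$ are created at total rate at most
\[
2\alpha k\Bigl[\#\{\text{crowded vertices}\}+\Delta^{r+1}\Bigl(K_m+\frac{Z_{j-1}}m\Bigr)\Bigr].
\]
By Lemmas \ref{l:classes} and \ref{l:degree}, the expected number $b_j(T)$ of such pairs created in $[T,2T]$ satisfies
\[
b_j(T)\leq CnT^{-2}+C\Delta^{r+1}\Bigl(\frac{m^2n}{\sqrt T}+\frac{y_{j-1}(T)}m\Bigr).
\]
Taking $m=T^{(\eta_{j-1}+1/2)/3}$ gives $b_j(T)\leq Cn\,T^{\eta_j}(\log T)^C$.

A pair lasts until its link is next rewired, which takes an exponential time of rate $\alpha$. A pair present at a time $t\in[T,2T]$ is an initial pair, or was created after time $T/2$, or belongs to a link that was not rewired in $[t-T/2,t]$. The expected number of initial pairs is at most $C$, because the initial graph has at most $(2k)^i$ cycles of length $i$ on average. With $b_j(T_0/2)=0$ we obtain
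\[
y_j(T)\leq Ce^{-\alpha(T-T_0)}+\alpha^{-1}\bigl(b_j(T/2)+b_j(T)\bigr)+2knTe^{-\alpha T/2}.
\]
The first term is at most $CnT^{-1/18}$: for $T=T_0$ this holds since $T_0\leq n^2$, and otherwise $T-T_0\geq T/2$. This proves \eqref{e:yj}.
\end{proof}

\begin{definition}
In the epoch $[T,2T]$, an active vertex is \emph{bad} if it is crowded, or lies within distance $r$ of a tangled vertex, or belongs to a class with at most $\Delta^3$ members. The other active vertices are \emph{good}. Let $\Lambda=\sum_{x\ \mathrm{bad}}D_x$.
\end{definition}

\begin{proposition}
\label{p:bad}
For every epoch, $\E\int_T^{2T}\Lambda(t)\,dt\leq CnT^{-1/20}$.
\end{proposition}

\begin{proof}
Suppose that an active vertex $x$ is not crowded and is within distance $r$ of a tangled vertex $v$. Then $v$ is active, and a shortest path from $v$ to $x$ has no heavy vertex. Each $v$ thus accounts for at most $\Delta^{r+1}$ such $x$. Hence
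\[
\Lambda\leq\sum_{x\ \mathrm{crowded}}D_x+\Delta^{r+2}Z_3+\Delta^4K_{\Delta^3},
\]
and the result follows from Lemmas \ref{l:classes}, \ref{l:degree} and \ref{l:tangled}.
\end{proof}

We use the absence of tangled vertices through the following bounds on effective resistance.

\begin{lemma}
\label{l:resistance}
Let $x$ be good. For every $a\in\R^V$ and every link $e$,
\[
D_x\,a_x^2\leq R\Bigl(\cE(a)+\frac\nu2\|a\|_2^2\Bigr)\qquad\text{and}\qquad a_x^2\leq R\Bigl(\cE(a)-(\nabla_ea)^2+\frac\nu2\|a\|_2^2\Bigr).
\]
\end{lemma}

\begin{proof}
Every vertex in $B_r(x)$ owns at least $k-2\geq2$ links that are not closing. The number of non-closing links incident to $x$ is at least $\max\{D_x-4,2\}\geq D_x/3$. From each of them we grow a \emph{branch}, using only non-closing links. Follow the link to its other endpoint $y$. Then follow a different link owned by $y$. From its head grow a binary tree of depth $\ell$, in which each vertex is joined to its children by two links that it owns. The non-closing links contain no cycle of length at most $r=2(\ell+2)$. Therefore the branches are trees, and they meet only at $x$.

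In one branch, write $a_x$ as the value at a leaf plus the differences along the path to that leaf, and average over the $2^\ell$ leaves. The squares of the coefficients of the differences sum to at most $2+\sum_{j\geq1}2^{-j}=3$. By the Cauchy--Schwarz inequality,
\[
a_x^2\leq\Bigl(3+\frac{2}{2^\ell\nu}\Bigr)\Bigl(\sum_{e'\text{ in the branch}}(\nabla_{e'}a)^2+\frac\nu2\sum_{w\text{ a leaf}}a_w^2\Bigr),
\]
and the first factor is at most $4$. Summing over the branches gives the first claim. Choosing a branch that avoids $e$ gives the second.
\end{proof}

\section{Estimates for the energy}
\label{s:drift}

Until \S\ref{s:complete} we fix an epoch, a configuration and a set $S$ of opinions. Let $(f,g)$ be the minimiser in \eqref{e:H}, and write
\[
u_x=g_x-f_x,\qquad v_x=g_x-s_x,\qquad \Psi_0=\cE(f)+\sum_x\kappa_xu_x^2 ,
\]
so that $\Psi=\Psi(S)=\Psi_0+\nu\|v\|_2^2$. Minimality in $f$ and in $g$ gives, for every vertex $y$ and every class $A$,
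\begin{equation}
\label{e:EL}
\sum_{x\sim y}(f_y-f_x)=\kappa_yu_y,\qquad\sum_{x\in A}\kappa_xu_x=-\nu\sum_{x\in A}v_x ,
\end{equation}
where neighbours are counted with multiplicity. Moreover, for $a\in\R^V$ and a function $b$ on the opinions,
\[
H_S(f+a,g+b)=\Psi+Q,\qquad Q=\cE(a)+\sum_x\kappa_x(b_x-a_x)^2+\nu\sum_xb_x^2 .
\]
By \eqref{e:series}, $Q\geq\cE(a)+\frac\nu2\|a\|_2^2$. Also $Q\geq\nu|C_x|b_x^2$ for every $x$. Together with Lemma \ref{l:resistance}, this shows that
\begin{equation}
\label{e:pointwise}
a_x^2\leq\frac{RQ}{D_x}\qquad\text{and}\qquad b_x^2\leq\frac{Q}{\nu\Delta^3}\qquad\text{for good }x.
\end{equation}

Let $\bar f_A$ be the mean of $f$ on a nonempty class $A$, and set $\Theta_A=\sum_{x\in A}(f_x-\bar f_A)^2$ and $\Theta=\sum_A\Theta_A$.

\begin{lemma}
\label{l:variance}
We have $\|u\|_2^2\leq3\Theta+2(\nu/\kappa)^2\|v\|_2^2$.
\end{lemma}

\begin{proof}
Let $g_A$ and $v_A$ be the constant values of $g_x$ and $v_x$ on $A$. The second identity in \eqref{e:EL} can be written as
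\[
(g_A-\bar f_A)\sum_{x\in A}\kappa_x=\sum_{x\in A}(\kappa_x-\kappa)(f_x-\bar f_A)-\nu|A|v_A .
\]
Since $\kappa\leq\kappa_x\leq2\kappa$, this gives $|A|(g_A-\bar f_A)^2\leq2\Theta_A+2(\nu/\kappa)^2|A|v_A^2$. Now use $\sum_{x\in A}u_x^2=\Theta_A+|A|(g_A-\bar f_A)^2$ and sum over $A$.
\end{proof}

Below, $\Psi'$ denotes the energy of $S$ after the move under consideration. For adjacent $x$ and $y$ let
\[
\zeta_{xy}=(f_x-f_y)^2+u_x^2+u_y^2+v_x^2+v_y^2 .
\]

\subsection{Voter moves}

For the move in which $x$ copies $y$, put $p=g_y-f_x=u_y+f_y-f_x$ and
\[
\xi=\kappa(p^2-u_x^2)+\nu(v_y^2-v_x^2)-\frac{2M\kappa^2}{D_x}u_x^2 .
\]

\begin{lemma}
\label{l:voter}
If $x$ and $y$ are good, then $\Psi'-\Psi\geq\xi-C\Delta^{-3}\zeta_{xy}$ and $|\Psi'-\Psi|\leq C\zeta_{xy}$. The sum of $\xi$ over all $2kn$ voter moves equals $2\kappa\Psi_0-2M\kappa^2\|u\|_2^2$.
\end{lemma}

\begin{proof}
If $x$ and $y$ agree, then $\Psi'=\Psi$ and $\xi\leq0$. Otherwise the move changes only the terms of $x$ in the last two sums of \eqref{e:H}. The new functional takes at $(f+a,g+b)$ the value
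\begin{equation}
\label{e:newH}
\Psi+Q+\kappa_x\bigl[(p+b_y-a_x)^2-(u_x+b_x-a_x)^2\bigr]+\nu\bigl[(v_y+b_y)^2-(v_x+b_x)^2\bigr],
\end{equation}
where all subscripts refer to the configuration before the move. Taking $a=b=0$ shows that $\Psi'-\Psi\leq C\zeta_{xy}$.

For the lower bound, expand the squares. The terms in $a_x^2$ cancel, and \eqref{e:newH} equals
\[
\Psi+Q+\kappa_x(p^2-u_x^2)+\nu(v_y^2-v_x^2)-2\kappa_x(p-u_x)a_x
\]
plus terms that contain a factor $b_x$ or $b_y$. By \eqref{e:pointwise}, the sum of the absolute values of those terms is at most
\[
C\Delta^{-3/2}\bigl(\sqrt{\zeta_{xy}Q}+Q\bigr)\leq \frac Q2+C\Delta^{-3}\zeta_{xy},
\]
since $T$ is large. Again by \eqref{e:pointwise},
\[
\frac Q2-2\kappa_x(p-u_x)a_x\geq-\frac{2R\kappa_x^2(p-u_x)^2}{D_x}\geq-\frac{M\kappa^2}{D_x}(p^2+u_x^2).
\]
As $\kappa_x=\kappa+M\kappa^2/D_x$, we conclude that \eqref{e:newH} is at least $\Psi+\xi-C\Delta^{-3}\zeta_{xy}$ for all $a$ and $b$. Since $|\xi|\leq C\zeta_{xy}$, the first two claims follow.

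The set of voter moves is symmetric under exchanging $x$ and $y$. So the terms $v_y^2-v_x^2$ sum to zero, and by \eqref{e:EL},
\[
\sum(p^2-u_x^2)=\sum(p^2-u_y^2)=\sum\bigl[(f_y-f_x)^2+2u_y(f_y-f_x)\bigr]=2\cE(f)+2\sum_y\kappa_yu_y^2=2\Psi_0 .
\]
Each $x$ is the copying vertex in exactly $D_x$ moves, which gives the last claim.
\end{proof}

\subsection{Rewiring moves}

Consider the move in which a link $e$ with owner $x$ and head $y$ receives the new head $z\in C_x$. It has rate $\alpha/|C_x|$. Put $\delta=M\kappa^2/k^2$ and
\[
\xi=\frac{(f_x-f_z)^2}{32R}-9R(f_x-f_y)^2-2\delta u_z^2 .
\]

\begin{lemma}
\label{l:rewire}
If $x$, $y$ and $z$ are good, then $\Psi'-\Psi\geq\xi$ and $|\Psi'-\Psi|\leq C(\zeta_{xy}+u_z^2)$. The sum of $\xi$ over all rewiring moves, weighted by their rates, is at least
\[
\frac{\alpha k}{16R}\Theta-\kappa\Psi_0-M\kappa^2\|u\|_2^2 .
\]
\end{lemma}

\begin{proof}
The move replaces the term of $e$ in $\cE$. It may also raise $\kappa_y$ and lower $\kappa_z$, each by at most $\delta$. Evaluating the new functional at $(f,g)$, and using $f_x-f_z=u_z-u_x$, gives $\Psi'-\Psi\leq C(\zeta_{xy}+u_z^2)$.

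For the lower bound, give the new link the smaller weight $c=1/(16R)$. The new functional at $(f+a,g+b)$ is then at least
\[
\Psi+Q-(f_x-f_y+a_x-a_y)^2+c\,(f_x-f_z+a_x-a_z)^2-2\delta u_z^2-2\delta(b_z-a_z)^2 .
\]
Let $a_*=\max\{|a_x|,|a_y|,|a_z|\}$. By \eqref{e:param} we have $\delta\leq\kappa/4$, so $\kappa_z-2\delta\geq\nu$. Hence \eqref{e:series} and Lemma \ref{l:resistance} give
\[
Q-(a_x-a_y)^2-2\delta(b_z-a_z)^2\geq\cE(a)-(\nabla_ea)^2+\frac\nu2\|a\|_2^2\geq\frac{a_*^2}R .
\]
Write $d_1=|f_x-f_y|$ and $d_2=|f_x-f_z|$. It follows that
\begin{align*}
\Psi'-\Psi&\geq cd_2^2-d_1^2-2\delta u_z^2+\inf_{a_*\geq0}\Bigl[\frac{a_*^2}R-4a_*(d_1+cd_2)\Bigr]\\
&\geq(c-8Rc^2)d_2^2-(1+8R)d_1^2-2\delta u_z^2\ \geq\ \xi .
\end{align*}
Since $|\xi|\leq C(\zeta_{xy}+u_z^2)$, the first two claims follow.

We have $\sum_{x,z\in A}(f_x-f_z)^2=2|A|\Theta_A$, each vertex owns $k$ links, and each vertex is the new head at rate $\alpha k$. So the weighted sum of $\xi$ equals
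\[
\frac{\alpha k}{16R}\Theta-9R\alpha\,\cE(f)-2\alpha k\delta\|u\|_2^2 .
\]
Finally $9R\alpha=\kappa$, $\cE(f)\leq\Psi_0$, and $2\alpha k\delta\leq M\kappa^2$ by \eqref{e:param}.
\end{proof}

\subsection{Drift of a single cut}

Call $S$ \emph{reducible} if $\Psi_0<\Psi/3000$. Let $\Psi_{\rm red}(S)=\Psi(S)$ if $S$ is reducible, and $\Psi_{\rm red}(S)=0$ otherwise.

\begin{proposition}
\label{p:drift}
For every configuration and every $S$,
\begin{equation}
\label{e:drift}
\cL\Psi\geq\Bigl(\frac{\kappa}{6000}-\frac C{\Delta^2}\Bigr)\Psi-\frac{\kappa}{3000}\Psi_{\rm red}-C\Lambda .
\end{equation}
Moreover, if $n'(S)$ denotes the value of $n(S)$ after a move, then
\begin{equation}
\label{e:qv}
\sum_{\mathrm{moves}}\mathrm{rate}\cdot\Bigl[(\Psi'-\Psi)^2+(n'(S)-n(S))^2\Bigr]\leq C(\Delta\cdot\Psi+\Lambda).
\end{equation}
\end{proposition}

\begin{proof}
A move involves the vertices $x,y$ or $x,y,z$ named above, and these are all active or all inactive. If they are inactive, then $\Psi$ and $n(S)$ do not change and $\xi=0$.

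Every move has $|\xi|\leq C$ and $|\Psi'-\Psi|\leq C$. The second bound holds because the old and new functionals differ by at most $C$ on arguments with values in $[0,1]$, where both minima are attained. The moves that involve a bad vertex have total rate at most $C\Lambda$.

The remaining moves involve only good vertices, whose degrees are at most $\Delta$. Since $\cE(f)+\|u\|_2^2+\|v\|_2^2\leq C\Psi$, the rate-weighted sums of $\zeta_{xy}$ and of $u_z^2$ over these moves are at most $C\Delta\cdot\Psi$. A voter move changes $n(S)$ by $s_y-s_x$, and $(s_y-s_x)^2\leq5\zeta_{xy}$. Lemmas \ref{l:voter} and \ref{l:rewire} now give \eqref{e:qv}, and also
\[
\cL\Psi\geq\kappa\Psi_0+\frac{\alpha k}{16R}\Theta-3M\kappa^2\|u\|_2^2-C\Delta^{-2}\Psi-C\Lambda .
\]
By Lemma \ref{l:variance}, \eqref{e:param} and the choice of $\nu$,
\[
3M\kappa^2\|u\|_2^2\leq9M\kappa^2\Theta+6M\nu^2\|v\|_2^2\leq\frac{\alpha k}{16R}\Theta+\frac{\kappa}{6000}\Psi .
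\]
Since $\Psi_0\geq(\Psi-\Psi_{\rm red})/3000$, this proves \eqref{e:drift}.
\end{proof}

The energy of a reducible set need not have positive drift, but such a set is close to one of much smaller energy.

\begin{lemma}
\label{l:reduce}
If $S$ is reducible, there is a set $S^*$, differing from $S$ only in opinions with active classes, such that
\[
\Psi(S^*)\leq\frac{\Psi(S)}2\qquad\text{and}\qquad n(S\triangle S^*)\leq\frac{9\Psi(S)}\nu .
\]
\end{lemma}

\begin{proof}
At most $9\|v\|_2^2$ vertices have $|v_x|\geq1/3$, and these include all $x$ with $g_x\in(1/3,2/3)$. So there is an open interval $I\subset(1/3,2/3)$ of length $1/27$ that contains $g_x$ for at most $\|v\|_2^2$ vertices $x$. Let $\chi$ be the continuous function that is $0$ to the left of $I$, $1$ to the right of $I$, and linear on $I$. Put $S^*=\{i:\chi(g(i))\geq1/2\}$. Since $\chi$ is $27$-Lipschitz,
\[
\Psi(S^*)\leq H_{S^*}(\chi\circ f,\chi\circ g)\leq729\,\Psi_0+\frac\nu4\|v\|_2^2\leq\frac{\Psi(S)}2 .
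\]
A vertex with an opinion in $S\triangle S^*$ has $|v_x|\geq1/3$, which gives the second bound. If $A_i$ is inactive, then $g(i)=1_{\{i\in S\}}$, so $i\notin S\triangle S^*$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:epoch}}
\label{s:complete}

\begin{proof}[Proof of Theorem \ref{t:epoch}]
Condition on the process up to time $T$. If $K(T)=0$, then $\Phi$ does not change any more, so assume that $K(T)\geq1$.

\medskip
{\bf Removing the small inactive classes.} Let $\cI$ be the set of opinions whose class at time $T$ is active or has more than $n/3$ members. Then $|\cI|\leq K(T)+2\leq3K(T)$. The other classes never change again, and each has at most $n/3$ members. Let $n_0$ be their total size. For $S\subseteq\cI$, at any time after $T$,
\[
\max_{S'\subseteq\cI^c}\mu\bigl(n(S\cup S')\bigr)=\tilde\mu(n(S)),\qquad\text{where }\ \tilde\mu(N)=\min\{N+n_0,\ n-N,\ n/3\}.
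\]
This is clear if $n(S)+n_0\leq n/3$ or $n(S)\geq2n/3$. In the remaining case, adding the opinions of $\cI^c$ one at a time reaches a total size in $[n/3,2n/3]$, and both sides equal $n/3$. Since $\Psi(S\cup S')=\Psi(S)$, throughout the epoch we have
\[
\Phi=\max_{S\subseteq\cI}F(S),\qquad F(S)=h\tilde\mu(n(S))-\Psi(S).
\]

{\bf The soft maximum.} Let $\theta=\Delta^{-2}$ and
\[
W=\sum_{S\subseteq\cI}e^{\theta F(S)},\qquad\widetilde\Phi=\theta^{-1}\log W,\qquad\text{so that}\qquad\Phi\leq\widetilde\Phi\leq\Phi+3\Delta^2K(T).
\]
The function $\tilde\mu$ is concave and $1$-Lipschitz. By Observation \ref{o:basic}(b), $\cL\tilde\mu(n(S))\leq0$. The jumps of $F(S)$ are bounded by $C$, and $e^w\leq1+w+w^2$ for $|w|\leq1$. Proposition \ref{p:drift} therefore gives, for large $T$,
\[
\frac{\cL e^{\theta F(S)}}{\theta e^{\theta F(S)}}\leq-\cL\Psi(S)+C\theta\bigl(\Delta\cdot\Psi(S)+\Lambda\bigr)\leq C\Psi_{\rm red}(S)+C\Lambda .
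\]
Let $\langle\cdot\rangle$ denote the average over $S\subseteq\cI$ with weights $e^{\theta F(S)}/W$. By concavity of the logarithm,
\begin{equation}
\label{e:soft}
\cL\widetilde\Phi\leq\frac{\cL W}{\theta W}\leq C\langle\Psi_{\rm red}\rangle+C\Lambda .
\end{equation}

{\bf Reducible sets have little weight.} For reducible $S\subseteq\cI$ take $S^*$ from Lemma \ref{l:reduce}, and for the other $S$ let $S^*=S$. A class that is active now was active at time $T$, so $S^*\subseteq\cI$. Since $h\leq\nu/36$, in both cases
\[
F(S^*)-F(S)\geq\frac{\Psi_{\rm red}(S)}4\geq\frac{\Psi_{\rm red}(S)}8+\frac\nu{72}\,n(S\triangle S^*).
\]
The set $S$ is determined by $S^*$ and $S\triangle S^*$, and the latter consists of opinions with active classes. Hence
\[
\sum_{S\subseteq\cI}e^{\theta F(S)+\theta\Psi_{\rm red}(S)/8}\leq\sum_{S\subseteq\cI}e^{\theta F(S^*)-\theta\nu\,n(S\triangle S^*)/72}\leq W\prod_{A\ \mathrm{active}}\bigl(1+e^{-\theta\nu|A|/72}\bigr).
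\]
If $|A|>\Delta^3$, then $e^{-\theta\nu|A|/72}\leq e^{-\nu\Delta/72}\leq T^{-3}$. Dividing by $W$ and applying Jensen's inequality, we get
\begin{equation}
\label{e:red}
\langle\Psi_{\rm red}\rangle\leq\frac8\theta\sum_{A\ \mathrm{active}}e^{-\theta\nu|A|/72}\leq8\Delta^2\bigl(K_{\Delta^3}+nT^{-3}\bigr).
\end{equation}

{\bf Conclusion.} Apply Dynkin's formula to $\widetilde\Phi$ on $[T,2T]$, use \eqref{e:soft} and \eqref{e:red}, and remove the conditioning. This gives
\[
\E\Phi(2T)\leq\E\Phi(T)+3\Delta^2\,\E K(T)+C\,\E\int_T^{2T}\bigl(\Lambda(t)+\Delta^2K_{\Delta^3}(t)+nT^{-2}\bigr)\,dt .
\]
By Lemma \ref{l:classes} and Proposition \ref{p:bad}, the last two terms add up to at most $CnT^{-1/20}$.
\end{proof}

\section{Open Questions}
\label{s:open}

\begin{itemize}
\item {\bf Can ownership be removed?} Under the rule of \cite{HN06} either endpoint may keep a rewired edge. A large class can then in principle lose most of its edges, and Lemma \ref{l:resistance} fails for it. An extension of our argument would have to show that this is rare, with errors that are summable over time.

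\item {\bf What happens for small $\gamma$ and small $k$?} Our $\gamma_0$ is large and depends on $\alpha$. We expect a giant community for every $\gamma\geq1$ and every $k\geq2$ once $\alpha$ is small enough.

\item {\bf Is there a single critical point?} We say nothing about $c_0k<\alpha<40k$. Holme and Newman predict a continuous transition with exponents different from those of mean-field percolation. We do not know how to prove even that the limiting size of the largest community is monotone in $\alpha$.
\end{itemize}

\end{document}
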